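\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\kro}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Harmonic Maass forms and periods without theta lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

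\begin{abstract}
Alfes-Neumann, Bruinier and Schwagenscheidt proved an algebraicity criterion and a period formula for the coefficients of harmonic Maass forms of weight $\frac32-k$, $k\geq 2$. We give an elementary proof of both results, for every level and every fundamental twist. It rests on Cauchy's theorem on Ford circles and a $p$-adic volume computation. It uses no theta lifts, Maass Poincar\'e series or raising operators, and it treats both parities of $k$ at once.
\end{abstract}

\maketitle

\section{Introduction}

The coefficients of a normalized newform lie in a number field. For a harmonic Maass form whose shadow is a newform, algebraic coefficients appear to be the exception, and they carry arithmetic information when they occur. In weight $\frac12$, Bruinier and Ono \cite{BO} showed that they detect the vanishing of central derivatives of $L$-functions, and Bruinier \cite{Br13} wrote the coefficients as quotients of periods. Alfes-Neumann, Bruinier and Schwagenscheidt \cite{ABS} obtained an algebraicity criterion and a period formula in all negative half-integral weights by means of a regularized theta lift. The purpose of this note is to give a simpler proof of their results.

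We first recall the statements for $\Gamma=\SL_2(\Z)$. From Section~\ref{prelim} on, $\Gamma$ will be $\Gamma_0(N)$ with $N$ arbitrary. Throughout, $k\geq2$ is an integer.

\subsection{Canonical meromorphic modular forms}\label{intro canonical}
For $\alpha\in\H$ put
\[
\varphi_\alpha(z):=\left(\frac{\alpha-\overline\alpha}{(z-\alpha)(z-\overline\alpha)}\right)^{k}.
\]
Let $\mathcal D_{2k,\R}(\Gamma)$ consist of the meromorphic modular forms $h$ of weight $2k$ for $\Gamma$ which vanish at all cusps and satisfy $h=a_\alpha\varphi_\alpha+O(1)$ near each $\alpha\in\H$, with $a_\alpha\in\R$. The \emph{residue divisor} of $h$ is $\res(h):=\sum_{[\alpha]\in\Gamma\backslash\H}\frac{a_\alpha}{w_\alpha}[\alpha]$, where $w_\alpha:=\frac12|\Gamma_\alpha|$.

A primitive hyperbolic $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ determines a closed geodesic $C_\gamma$ and a polynomial $Q_\gamma(z):=cz^2+(d-a)z-b$, of discriminant $d_\gamma>0$. Let $\mathcal C_\R(\Gamma)$ be the real vector space spanned by the $C_\gamma$. We define an $\R$-bilinear pairing by
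\begin{equation}\label{pairing}
(h,C_\gamma):=d_\gamma^{\frac{1-k}{2}}\,\Re\int_{z_0}^{\gamma z_0}i^{k-1}h(z)Q_\gamma(z)^{k-1}\,dz,
\end{equation}
where the path avoids the poles of $h$.

\begin{proposition}[{\cite[Proposition~1.1]{ABS}}]\label{canonical}
The pairing depends neither on $z_0$ nor on the path. Every real divisor $Z$ on $\Gamma\backslash\H$ is the residue divisor of exactly one $\eta_Z\in\mathcal D_{2k,\R}(\Gamma)$ such that $(\eta_Z,C)=0$ for all $C\in\mathcal C_\R(\Gamma)$.
\end{proposition}

The form $\eta_Z$ is called the \emph{canonical form} of $Z$.

\subsection{Coefficients of harmonic Maass forms as periods}
Let $G\in S_{2k}$ be a normalized eigenform with coefficient field $F_G$, and let $g$ be a Shimura correspondent of $G$ in the Kohnen plus space. Let $f$ be a harmonic Maass form of weight $\frac32-k$ in the plus space with $\xi f=\|g\|^{-2}g$. We write $c_f^+(n)$ for the coefficients of its holomorphic part and assume that $c_f^+(n)\in F_G$ for $n\leq0$. For a fundamental discriminant $\Delta$ with $(-1)^k\Delta<0$ put
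\[
Z(f):=\sum_{D<0}c_f^+(D)|D\Delta|^{\frac{k-1}{2}}Z_\Delta(D),\qquad \eta(f):=\eta_{Z(f)},
\]
where $Z_\Delta(D)$ is the Heegner divisor of discriminant $D|\Delta|$, twisted by the genus character (see Section~\ref{heegner}). With $\sqrt\Delta:=i\sqrt{|\Delta|}$ for $\Delta<0$, we set
\begin{equation}\label{constants}
G_\Delta:=i\sqrt\Delta\,G,\qquad C_{k,\Delta}:=\frac{(-2\sgn\Delta)^k|\Delta|^{k-1}}{(k-1)!}.
\end{equation}
The main results of \cite{ABS} are the following two theorems.

\begin{theorem}\label{intro A}
The following statements are equivalent.
\begin{enumerate}
\item $c_f^+(|\Delta|)\in F_G$.
\item $c_f^+(n^2|\Delta|)\in F_G$ for every $n\in\N$.
\item Every Fourier coefficient of $\eta(f)$ belongs to $i\pi^k\sqrt\Delta\,F_G$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{intro B}
Exactly one $\zeta(f)\in\mathcal D_{2k,\R}(\Gamma)$ has residue divisor $Z(f)$, has first Fourier coefficient $0$, and pairs to zero with all $C\in\mathcal C_\R(\Gamma)$ such that $(G_\Delta,C)=0$. Its Fourier coefficients belong to $i\pi^k\sqrt\Delta\,F_G$, and whenever $(G_\Delta,C)\neq0$ we have
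\[
c_f^+(|\Delta|)=-\frac{1}{C_{k,\Delta}\pi^k}\cdot\frac{(\zeta(f),C)}{(G_\Delta,C)}.
\]
\end{theorem}

\begin{remark}
In \cite{ABS} the factor $i\sqrt\Delta$ stands outside the pairing. For $\Delta<0$ this factor is real, so its position does not matter. For $\Delta>0$ it has to stand inside, because the pairing is only $\R$-linear; see Remark~\ref{comparison}.
\end{remark}

Both theorems rest on a formula for the Fourier expansion of $\eta(f)$ in terms of the numbers $c_f^+(n^2|\Delta|)$ (Proposition~\ref{expansion}). Two routes to this formula are known. In \cite{ABS}, which is related to work of Zemel \cite{Ze}, a raised version of $f$ is integrated against a twisted Siegel or Millson theta function, depending on the parity of $k$. The regularized integral is unfolded in two ways and then raised $k$ times. The second route is that of L\"obrich and Schwagenscheidt in level one (\cite[Lemma~7.2]{LS1}, \cite[Section~2.3]{LS2}), and it is the one closest to ours. They compare Bengoechea's expansion \cite{Be} of the meromorphic forms with the expansion of Maass Poincar\'e series, quoting Kohnen's identity between Kloosterman and Sali\'e sums \cite[Proposition~5]{Ko}. This identity carries most of the difficulty. Its proofs in \cite{Ko}, and in higher level in \cite{GKZ} and \cite[Theorem~2.1]{AAW}, evaluate Gauss sums case by case.

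We keep the idea of comparing two series term by term, but we prove everything that enters the comparison by short direct arguments.
\begin{itemize}
\item The series for $c_f^+(n)$ is read off from $f$ itself. In negative weight, $f$ is small near the real axis outside the Ford discs, and close to a holomorphic function inside each of them. This replaces Poincar\'e series and Whittaker integrals.
\item At the primes dividing $\Delta$, the Kloosterman--Sali\'e identity follows from the fact that two nested subsets of $\Z_p^2$ have the same volume. Neither the prime $2$ nor the primes dividing $N$ need separate treatment.
\end{itemize}
We then deduce the theorems with the Hecke operator argument of \cite{BO,ABS}. Combining it with Galois conjugation lets us avoid Hecke operators at primes dividing $2N$. No result of \cite{ABS} is used. The standard facts that we quote are stated in Section~\ref{prelim}.

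\subsection{Organization of the paper}
Section~\ref{prelim} fixes notation and contains three short lemmas. In Section~\ref{sec canonical} we prove Proposition~\ref{canonical}. The Fourier expansion of $\eta(f)$ is computed in Section~\ref{sec expansion}. In Section~\ref{sec main} we state and prove Theorems~\ref{intro A} and~\ref{intro B} in level $N$.

\section{Preliminaries}\label{prelim}

Let $N\in\N$ and $\Gamma:=\Gamma_0(N)$. The definitions of Section~\ref{intro canonical} apply without change. We fix a fundamental discriminant $\Delta$ (possibly $1$) which is a square modulo $4N$, and write
\[
\Delta=\rho^2-4N\nu\quad(\rho,\nu\in\Z),\qquad \sigma:=\sgn\Delta,\qquad \kappa:=\tfrac32-k.
\]
We put $e(z):=e^{2\pi iz}$ and $e_c(z):=e(z/c)$. A sum over $t\,(c)^*$ runs through the units modulo $c$, and $\overline t$ then denotes the inverse of $t$.

\subsection{Hilbert symbols and norms}
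For a prime $p$ let $\psi_p(t):=(t,\Delta)_p$ be the Hilbert symbol. We recall its properties from \cite[Chapter~III]{Se}. It is a character of $\Q_p^\times$ whose kernel is the group of norms from $\Q_p(\sqrt\Delta)$, and $\prod_p\psi_p(t)=1$ for rational $t>0$. If $p\nmid\Delta$, then $\psi_p(t)=\kro{\Delta}{p}^{\ord_pt}$. If $p\mid\Delta$, then on $\Z_p^\times$ it agrees with $\kro{p^*}{\cdot}$, where $p^*$ is the factor at $p$ in the decomposition of $\Delta$ into prime discriminants. In this case
\begin{equation}\label{conductor}
\psi_p(1+\Delta\Z_p)=1,\qquad \psi_p(u)=-1\ \text{ for some unit } u\in1+p^{-1}\Delta\Z_p.
\end{equation}
The quadratic form
\[
Q_0(x,y):=Nx^2+\rho xy+\nu y^2
\]
has discriminant $\Delta$ and is therefore primitive. We normalize Haar measure by $\vol(\Z_p)=1$.

\begin{lemma}\label{norms}
If $p\mid\Delta$ and $A\subset\Z_p$ is open, then
\[
\vol\{w\in\Z_p^2:Q_0(w)\in A\}=\int_A\big(1+\psi_p(Nt)\big)\,dt.
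\]
\end{lemma}

\begin{proof}
The field $K=\Q_p(\sqrt\Delta)$ has the ring of integers $\Z_p[\theta]$, where $\theta=\frac12(\rho+\sqrt\Delta)$. Since $\theta^2=\rho\theta-N\nu$, the lattice $\Z_pN+\Z_p\theta$ is an ideal of norm $N\Z_p$. Hence it equals $\{\beta\in K:\Nm\beta\in N\Z_p\}$. Moreover, $\Nm(Nx+\theta y)=NQ_0(x,y)$.

The norm is a proper homomorphism from $K^\times$ onto $\ker\psi_p$. So it carries the Haar measure $d\beta/|\Nm\beta|_p$ to a multiple of $dt/|t|_p$ on $\ker\psi_p$, and hence $d\beta$ to a multiple of $(1+\psi_p(t))\,dt$. This proves the formula up to a constant factor. For $A=\Z_p$ both sides equal $1$, because $\psi_p$ is nontrivial on units.
\end{proof}

\subsection{Heegner divisors}\label{heegner}
Let $D<0$ and $r$ be integers with $\sigma D\equiv r^2\pmod{4N}$. Let $\mathcal Q(D,r)$ be the set of forms $Q=[Na,b,c]$ with $a,b,c\in\Z$, $a>0$, of discriminant $D|\Delta|$, with $b\equiv r\rho\pmod{2N}$. Such a form has the root $\alpha_Q=(-b+i\sqrt{|D\Delta|})/2Na$ in $\H$. The twisted Heegner divisor is
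\[
Z_{\Delta,\rho}(D,r):=\sum_{Q\in\mathcal Q(D,r)/\Gamma}\frac{\chi_\Delta(Q)}{w_{\alpha_Q}}[\alpha_Q].
\]
Here $\chi_\Delta$ is the genus character. By \cite[Section~I.2, Proposition~1]{GKZ} it is $\Gamma$-invariant and given by
\[
\chi_\Delta([Na,b,c])=\kro{\Delta_1}{N_1a}\kro{\Delta_2}{N_2c}
\]
for any factorizations $\Delta=\Delta_1\Delta_2$ into discriminants and $N=N_1N_2$ into positive integers with $(\Delta_1,N_1a)=(\Delta_2,N_2c)=1$. It is $0$ if there are no such factorizations.

\begin{lemma}\label{genus}
Let $Q=[Na,b,c]\in\mathcal Q(D,r)$. If $(a,c,\Delta)>1$, then $\chi_\Delta(Q)=0$. Otherwise
\[
\chi_\Delta(Q)=\prod_{p\nmid\Delta}\kro{\Delta}{p}^{\ord_pa}\prod_{p\mid(a,\Delta)}\psi_p(Nac).
\]
\end{lemma}

\begin{proof}
The first claim is clear. For the second, let $\Delta_2$ and $N_1$ be the parts of $\Delta$ and $N$ at the primes dividing $(a,\Delta)$. Then
\[
\chi_\Delta(Q)=\prod_{p\mid\Delta_1}\psi_p(N_1a)\prod_{p\mid\Delta_2}\psi_p(N_2c)=\prod_{p\mid\Delta}\psi_p(N_1a)\prod_{p\mid\Delta_2}\psi_p(Nac).
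\]
Now apply the product formula to $N_1a$.
\end{proof}

\subsection{Harmonic Maass forms}
Let $\rho_L$ be the Weil representation of $\Mp_2(\Z)$ on $\bigoplus_{r\,(2N)}\C\e_r$ for the quadratic form $r^2/4N$. Put $\widetilde\rho_L:=\rho_L$ if $\Delta>0$ and $\widetilde\rho_L:=\overline\rho_L$ if $\Delta<0$. This representation is unitary. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ let $\widetilde\gamma=(\gamma,\sqrt{c\tau+d})$; we always use principal branches. For $c>0$, the theta transformation formula (\cite[Proposition~1.6]{Shin}, \cite[Proposition~1.1]{Br02}) states that
\begin{equation}\label{weil}
\widetilde\rho_L(\widetilde\gamma)^{-1}\e_r=\frac{e(\sigma/8)}{\sqrt{2Nc}}\sum_{r'\,(2N)}\ \sum_{\substack{l\,(2Nc)\\ l\equiv r\,(2N)}}e\left(-\sigma\,\frac{al^2-2lr'+dr'^2}{4Nc}\right)\e_{r'}.
\end{equation}

Let $H_\kappa$ be the space of harmonic Maass forms of weight $\kappa$ for $\widetilde\rho_L$ whose image under $\xi=2iv^\kappa\overline{\partial/\partial\overline\tau}$ is a cusp form \cite{BF}. Here $v=\Im\tau$. The kernel of $\xi$ consists of the weakly holomorphic forms. Every $f=\sum_rf_r\e_r\in H_\kappa$ satisfies
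\[
f=f|\widetilde\gamma:=(c\tau+d)^{-\kappa}\,\widetilde\rho_L(\widetilde\gamma)^{-1}f(\gamma\tau)
\]
and has an expansion
\[
f(\tau)=\sum_{r\,(2N)}\ \sum_{\substack{D\gg-\infty\\ \sigma D\equiv r^2\,(4N)}}c_f^+(D,r)\,e\left(\frac{D\tau}{4N}\right)\e_r+f^-(\tau),
\]
where $f^-$ involves only negative frequencies and is bounded for $v\geq1$. The action of the center of $\Mp_2(\Z)$ gives
\begin{equation}\label{symmetry}
c_f^+(D,-r)=\varepsilon^2c_f^+(D,r),\qquad\text{where }\ \varepsilon:=e\left(\frac{\sigma-2\kappa}{8}\right)=\begin{cases}i^{k-1},&\Delta>0,\\-i^k,&\Delta<0.\end{cases}
\end{equation}
Below, $\sum_{D,r}$ denotes the finite sum over $D<0$ and $r$ modulo $2N$. We put
\[
Z(f):=\sum_{D,r}c_f^+(D,r)|D\Delta|^{\frac{k-1}{2}}Z_{\Delta,\rho}(D,r).
\]
For a field $F\subset\R$ let $H_\kappa(F)$ be the set of $f\in H_\kappa$ with $c_f^+(D,r)\in F$ for all $D\leq0$. For such $f$ we write $\eta(f):=\eta_{Z(f)}$.

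\subsection{Hecke operators, rationality and periods}
We will use the following results.
\begin{enumerate}
\item[(F1)] \cite[Section~7, Proposition~7.1]{BO} For a prime $p\nmid2N$, the rescaled Hecke operator $T_p^*:=p^{2k-1}T_p$ acts on $H_\kappa$. It satisfies $\xi(f|T_p^*)=(\xi f)|T_p$ and
\[
c^+_{f|T_p^*}(D,r)=p^{2k-1}c_f^+(p^2D,pr)+p^{k-1}\kro{\sigma D}{p}c_f^+(D,r)+c_f^+(D/p^2,r/p).
\]
\item[(F2)] \cite{Mc} The weakly holomorphic forms in $H_\kappa$ have a basis with rational coefficients. Since $\kappa<0$, they are determined by their principal parts. Hence a weakly holomorphic form in $H_\kappa(F)$ has all its coefficients in $F$.
\item[(F3)] \cite[Theorem~3.52]{Shim} The cusp forms of a given even weight for $\Gamma$ have a basis with rational coefficients. Hence $\mathrm{Aut}(\C)$ acts on them coefficientwise.
\item[(F4)] \cite{AL} If $h\in S_{2k}(\Gamma)$ has the same $T_p$-eigenvalue as a newform $G$ of level $N$ for almost all $p$, then $h\in\C G$.
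\item[(F5)] \cite[Theorem~2]{Ka} If the cycle integrals $\int_{z_0}^{\gamma z_0}hQ_\gamma^{k-1}dz$ of $h\in S_{2k}(\Gamma)$ are all real, or all purely imaginary, then $h=0$. In other words, a cusp form which pairs to zero with $\mathcal C_\R(\Gamma)$ vanishes.
\end{enumerate}

\subsection{A power series}
The only special function that we need is
\[
B(t):=\sum_{j\geq0}\frac{t^{2j}}{j!\,\Gamma(k+j+\frac12)}.
\]
It is a rescaled $I$-Bessel function, but we only use its definition.

\begin{lemma}\label{series}
For $\beta,\beta'>0$, for $\alpha=x+iy\in\H$, and for $\Im z>y$ we have
\begin{align}
\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}w^{-k-\frac12}e^{\beta w+\beta'/w}\,dw&=\beta^{k-\frac12}B\big(\sqrt{\beta\beta'}\big),\label{laplace}\\
\sum_{l\in\Z}\varphi_{\alpha+l}(z)&=\frac{2\pi^{2k+\frac12}(-2iy)^k}{(k-1)!}\sum_{n\geq1}n^{2k-1}B(\pi ny)\,e(n(z-x)).\label{lipschitz}
\end{align}
\end{lemma}

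\begin{proof}
For \eqref{laplace}, expand $e^{\beta'/w}$ and use $\frac1{2\pi i}\int w^{-s}e^{\beta w}dw=\beta^{s-1}/\Gamma(s)$. For \eqref{lipschitz}, expand
\[
\varphi_\alpha(z)=\frac{(2iy)^k}{((z-x)^2+y^2)^k}=\frac{(2iy)^k}{(k-1)!}\sum_{j\geq0}\frac{\Gamma(k+j)}{j!}\frac{(-y^2)^j}{(z-x)^{2k+2j}}.
\]
Then use, with $s=k+j$, the Lipschitz formula $\sum_l(z+l)^{-2s}=\frac{(2\pi i)^{2s}}{\Gamma(2s)}\sum_{n\geq1}n^{2s-1}e(nz)$ and the duplication formula $\Gamma(s)/\Gamma(2s)=2^{1-2s}\sqrt\pi/\Gamma(s+\frac12)$.
\end{proof}

\section{Canonical forms and their cycle integrals}\label{sec canonical}

As in \cite{ABS}, the canonical form is one of Petersson's Poincar\'e series, and its cycle integrals are unfolded in the manner of Katok \cite{Ka}. The next lemma makes it unnecessary to evaluate any residue or integral. Fix a primitive hyperbolic $\gamma\in\Gamma$, and put $\omega_\alpha:=i^{k-1}\varphi_\alpha Q_\gamma^{k-1}dz$ and $\overline\H:=\H\cup\mathbb P^1(\R)$.

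\begin{lemma}\label{primitive}
The form $\Re\,\omega_\alpha$ has a primitive $u_\alpha$ on $\overline\H\setminus\{\alpha\}$ which vanishes on $\mathbb P^1(\R)$.
\end{lemma}

\begin{proof}
The rational function $\varphi_\alpha Q_\gamma^{k-1}$ is $O(|z|^{-2})$ at infinity, so $\omega_\alpha$ is holomorphic on $\mathbb P^1(\C)\setminus\{\alpha,\overline\alpha\}$. On $\R$ we have $i^{k-1}\varphi_\alpha\in i\R$. Thus the closed form $\Re\,\omega_\alpha$ restricts to zero on the circle $\mathbb P^1(\R)$, and this circle generates the fundamental group of $\overline\H\setminus\{\alpha\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{canonical}]
Let $h\in\mathcal D_{2k,\R}(\Gamma)$. By Lemma~\ref{primitive}, the form $\Re(i^{k-1}hQ_\gamma^{k-1}dz)$ has no period around any pole of $h$. So it has a primitive $U$ on the complement of the poles. As the form is $\gamma$-invariant, $U(\gamma z_0)-U(z_0)$ is constant. Hence \eqref{pairing} is well defined.

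Write $Z=\sum_{[\alpha]}\frac{a_\alpha}{w_\alpha}[\alpha]$ with a $\Gamma$-invariant function $\alpha\mapsto a_\alpha$ on $\H$, and set
\begin{equation}\label{petersson}
\eta_Z:=\sum_{\alpha\in\H}a_\alpha\varphi_\alpha.
\end{equation}
The points with $a_\alpha\ne0$ lie in finitely many $\SL_2(\Z)$-orbits. The sum of $(\Im\alpha)^k$ over such an orbit modulo $\Z$ is a convergent Eisenstein series, and $|\varphi_\alpha(z)|\leq(2\Im\alpha)^k|z-\alpha|^{-2k}$. So \eqref{petersson} converges absolutely and locally uniformly away from the poles, and it tends to $0$ as $\Im z\to\infty$. We have $\varphi_\alpha|_{2k}M=\varphi_{M^{-1}\alpha}$ for $M\in\SL_2(\Z)$. Therefore $\eta_Z$ is modular for $\Gamma$ and vanishes at every cusp. It lies in $\mathcal D_{2k,\R}(\Gamma)$ and has residue divisor $Z$.

The same transformation rule gives $u_{\gamma^{-1}\alpha}=u_\alpha\circ\gamma$. Integrating termwise, we find
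\[
d_\gamma^{\frac{k-1}2}(\eta_Z,C_\gamma)=\sum_{\alpha\in\langle\gamma\rangle\backslash\H}a_\alpha\sum_{n\in\Z}\big(u_\alpha(\gamma^{n+1}z_0)-u_\alpha(\gamma^nz_0)\big).
\]
The inner sum telescopes to the difference of the values of $u_\alpha$ at the two real fixed points of $\gamma$, which is $0$. Finally, two forms with the same residue divisor differ by a cusp form, so uniqueness follows from (F5).
\end{proof}

\section{Ford circles, conics and the Fourier expansion}\label{sec expansion}

For $f\in H_\kappa$ we consider the formal power series $\Lambda(f):=\sum_{n\geq1}b_f(n)e(nz)$, where
\begin{equation}\label{bf}
b_f(n):=n^{2k-1}\sum_{dm=n}\kro{\Delta}{d}d^{-k}\,c_f^+(|\Delta|m^2,\rho m).
\end{equation}
This section is devoted to the following formula, which is obtained from the theta lift in \cite[Propositions~4.1 and~4.3]{ABS}.

\begin{proposition}\label{expansion}
Let $f\in H_\kappa(\R)$. Then the numbers $b_f(n)$ are real, and for large $\Im z$ we have
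\[
\eta(f)=C_{k,\Delta}\,i\pi^k\sqrt\Delta\,\Lambda(f).
\]
\end{proposition}

For each index $(D,r)$ with $D<0$ we choose a representative $r\in\Z$ and write $\sigma D=r^2-4N\mu$. For $c\in\N$ and $m\in\Z$ we define the Kloosterman sum
\[
K_c(m):=e\left(\frac{r\rho m}{2Nc}\right)\sum_{t\,(c)^*}\sum_{x\,(c)}e_c\big(t(Nx^2+rx+\mu)+\rho mx+\overline t\nu m^2\big).
\]
Its dependence on $(D,r)$ is suppressed.

\subsection{The coefficients of the harmonic Maass form}
Formulas of the following kind are usually derived from Maass Poincar\'e series, as in \cite[Section~1.3]{Br02}. We use Ford circles, an idea due to Rademacher \cite{Ra}. Since we integrate along a horizontal line, $f$ need not be holomorphic.

\begin{lemma}\label{ford}
For $f\in H_\kappa$ and $m\in\Z\setminus\{0\}$ we have the absolutely convergent expansion
\[
c_f^+(|\Delta|m^2,\sigma\rho m)=\frac{2\pi^{k+\frac12}\varepsilon}{(2N)^k}\sum_{D,r}c_f^+(D,r)|D|^{k-\frac12}\sum_{c\geq1}\frac{K_c(m)}{c^{k+1}}B\left(\frac{\pi m\sqrt{|D\Delta|}}{2Nc}\right).
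\]
\end{lemma}

\begin{proof}
Put $M=|\Delta|m^2$ and $r'=\sigma\rho m$. As $M>0$, we have for every $0<v<1$
\begin{equation}\label{line}
c_f^+(M,r')=\int_{(\R+iv)/\Z}f_{r'}(\tau)\,e\left(-\frac{M\tau}{4N}\right)d\tau.
\end{equation}
Let $f^{\mathrm{pol}}:=\sum_{D,r}c_f^+(D,r)e(D\tau/4N)\e_r$. Then $f-f^{\mathrm{pol}}$ is bounded on $\Im\tau\geq1$.

For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ with $c>0$, the Ford disc $\mathcal F_\gamma=\{\tau:\Im\gamma\tau>1\}$ has diameter $c^{-2}$ and touches $\R$ at $-d/c$. Distinct discs are disjoint. Modulo $\Z$ they are indexed by $c\geq1$ and $d\,(c)^*$. On the line $\Im\tau=v$ we have $|c\tau+d|^2=v/\Im\gamma\tau$, so the transformation law gives, uniformly in $\tau$,
\[
f(\tau)=O\big(v^{|\kappa|/2}\big)+\begin{cases}(f^{\mathrm{pol}}|\widetilde\gamma)(\tau),&\text{if $\tau\in\mathcal F_\gamma$},\\0,&\text{if $\tau$ lies in no Ford disc}.\end{cases}
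\]
In the second case we used that $\tau$ is $\SL_2(\Z)$-equivalent to a point with imaginary part in $[\frac{\sqrt3}2,1]$, where $f$ is bounded.

Hence, up to $O(v^{|\kappa|/2})$, the integral \eqref{line} is a sum of integrals of holomorphic functions along chords of Ford discs. By Cauchy's theorem we may replace each chord by the arc above it. On $\partial\mathcal F_\gamma$ we have $\Im\gamma\tau=1$ and $|c\tau+d|\leq1/c$. So the integrand is $O(c^\kappa)$ there, and the integral over any arc is $O(c^{\kappa-2})$. Since $\sum_c c^{\kappa-1}<\infty$, we may let $v\to0$ termwise and obtain
\[
c_f^+(M,r')=\sum_{c\geq1}\sum_{d\,(c)^*}\int_{\partial\mathcal F_\gamma}(f^{\mathrm{pol}}|\widetilde\gamma)_{r'}(\tau)\,e\left(-\frac{M\tau}{4N}\right)d\tau,
\]
with the circles oriented clockwise.

Substitute $\tau=-\frac dc+\frac{i}{c^2w}$. Then $\gamma\tau=\frac ac+iw$, and $w$ runs from $1-i\infty$ to $1+i\infty$. By \eqref{laplace},
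\begin{multline*}
\int_{\partial\mathcal F_\gamma}(c\tau+d)^{-\kappa}e\left(\frac{D\gamma\tau-M\tau}{4N}\right)d\tau\\
=\frac{2\pi\,e(-\kappa/4)}{c^{k+\frac12}}\,e\left(\frac{Da+Md}{4Nc}\right)\left(\frac{\pi|D|}{2N}\right)^{k-\frac12}B\left(\frac{\pi\sqrt{|D|M}}{2Nc}\right).
\end{multline*}
It remains to insert \eqref{weil} with $l=r+2Nx$. We have
\[
\frac{Da+Md-\sigma(al^2-2lr'+dr'^2)}{4N}=\frac{r\rho m}{2N}-\sigma a(Nx^2+rx+\mu)+\rho mx-\sigma d\nu m^2,
\]
so the sum over $d$ and $x$ equals $K_c(m)$, with $t=-\sigma a$ and $\overline t=-\sigma d$.
\end{proof}

\subsection{The genus character and points on conics}
Fix $(D,r)$. For $s\in\Z$ put
\[
b_s:=r\rho+2Ns,\qquad E_s:=\frac{b_s^2-D|\Delta|}{4N}=Q_0(s,r)+\mu\Delta\in\N.
\]
The elements of $\mathcal Q(D,r)$ are the forms $[Na,b_s,E_s/a]$ with $s\in\Z$ and $a\mid E_s$, $a>0$. We let $\chi_s(a)$ be the value of $\chi_\Delta$ on this form, and put $\chi_s(a):=0$ if $a\nmid E_s$. Following \cite[Section~I.2]{GKZ}, we express $\chi_s(a)$ through the sums
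\[
\mathcal G_s(c):=\frac1{c^2}\sum_{t\,(c)^*}\sum_{x,y\,(c)}e_c\big(tP_s(x,y)\big),\qquad P_s(x,y):=Q_0(x,y)+rx-sy+\mu.
\]
Their relation with point counts on the conic $P_s=0$ also appears in \cite{AAW}. The simplification lies in the third case of the following proof.

\begin{lemma}\label{conic}
For $a\in\N$ and $s\in\Z$ we have
\begin{equation}\label{key}
\chi_s(a)=\sum_{cd=a}\kro{\Delta}{d}\frac{\mathcal G_s(c)}{d}.
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $s$. The right-hand side is multiplicative in $a$ by the Chinese remainder theorem. By Lemma~\ref{genus}, so is the left-hand side, and for $j\geq1$
\begin{equation}\label{local}
\chi(p^j)=\begin{cases}\kro{\Delta}{p}^j,&\text{if $p\nmid\Delta$ and $j\leq\ord_pE$},\\ \psi_p(NE),&\text{if $p\mid\Delta$ and $j=\ord_pE$},\\0,&\text{otherwise}.\end{cases}
\end{equation}
So let $a=p^j$. The affine map $W(x,y):=(s-\rho x-2\nu y,\ r+2Nx+\rho y)$ has determinant $-\Delta$, and multiplying out gives
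\begin{equation}\label{square}
Q_0(W(x,y))=E-\Delta P(x,y).
\end{equation}

\emph{Case 1: $p\nmid\Delta$.} If $c$ is a power of $p$ and $p\nmid t$, then
\[
\sum_{w\in(\Z/c\Z)^2}e_c(tQ_0(w))=\kro{\Delta}{c}c.
\]
For $c=p$ this holds because $Q_0$ modulo $p$ is a hyperbolic plane or the norm form of $\mathbb F_{p^2}$, and so takes each nonzero value $p-\kro{\Delta}{p}$ times. If $p^2\mid c$, shifting $w$ by multiples of $c/p$ shows that only $w\equiv0\pmod p$ contribute, so the sum is $p^2$ times the sum for $c/p^2$.

Now replace $t$ by $\Delta t$ in $\mathcal G(c)$ and use \eqref{square}. As $W$ is bijective modulo $c$, we get $\mathcal G(c)=\kro{\Delta}{c}\frac1c\sum_{t\,(c)^*}e_c(tE)$. Hence the right-hand side of \eqref{key} is $\kro{\Delta}{a}\frac1a\sum_{t\,(a)}e_a(tE)$, which agrees with \eqref{local}.

\smallskip
In the two remaining cases $p\mid\Delta$. Then only $d=1$ contributes to \eqref{key}, and summing over $t$ gives
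\[
\mathcal G(p^j)=\delta_j-\delta_{j-1},\qquad\delta_l:=p^l\vol\{w\in\Z_p^2:P(w)\in p^l\Z_p\}.
\]

\emph{Case 2: $p\mid\Delta$ and $p\nmid E$.} Modulo $p$ we have $Q_0\equiv uX^2$ with a unit $u$ and a linear form $X$. Since $Q_0(s,r)\equiv E$, the form $X$ is nonzero at $(s,r)$, whereas $Y:=rx-sy$ is a nonzero form which vanishes there. So $X$ and $Y$ are coordinates on $\Z_p^2$, and $P\equiv uX^2+Y+\mu\pmod p$. By Hensel's lemma, for each value of $X$ there is exactly one solution $Y$ modulo $p^l$. Hence $\delta_l=1$ for all $l$, and $\mathcal G(p^j)=0$.

\smallskip
\emph{Case 3: $p\mid\Delta$ and $p\mid E$.} For $l\geq0$ let $A_l:=E+p^l\Delta\Z_p$ and $V_l:=\{w\in\Z_p^2:Q_0(w)\in A_l\}$. If $l\geq\ord_pE$, then $\psi_p$ is constant on $A_l$ by \eqref{conductor}. If $l<\ord_pE$, then $A_l$ is stable under the unit $u$ from \eqref{conductor}, so $\psi_p$ has mean zero on $A_l$. Lemma~\ref{norms} therefore gives
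\begin{equation}\label{volumes}
\frac{p^l\vol(V_l)}{|\Delta|_p}=\begin{cases}1,&\text{if $l<\ord_pE$},\\1+\psi_p(NE),&\text{if $l\geq\ord_pE$}.\end{cases}
\end{equation}
In particular, $V_0$ has volume $|\Delta|_p$. By \eqref{square} it contains $W(\Z_p^2)$, which has the same volume. Both sets are compact and open, so they are equal. It now follows from \eqref{square} that $W$ maps $\{w\in\Z_p^2:P(w)\in p^l\Z_p\}$ onto $V_l$. Thus $\delta_l$ is the quantity in \eqref{volumes}, and $\delta_j-\delta_{j-1}$ agrees with \eqref{local}.
\end{proof}

A finite Fourier transform turns this into the identity of \cite{Ko,GKZ,AAW}.

\begin{lemma}\label{salie}
For $a,n\in\N$ we have
\[
S_a(n):=\sum_{s\,(a)}\chi_s(a)\,e\left(\frac{nb_s}{2Na}\right)=\sum_{d\mid(a,n)}\kro{\Delta}{d}\frac{d}{a}\,K_{a/d}(n/d).
\]
\end{lemma}

\begin{proof}
Insert \eqref{key} and consider the term with $a=cd$. The sum over $s$ is $\sum_{s\,(a)}e_a(s(n-dty))$. It vanishes unless $n=dm$ with $m\in\N$ and $y\equiv\overline tm\pmod c$, and then it equals $a$. For this $y$ we have
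\[
t\big(Q_0(x,y)+rx+\mu\big)\equiv t(Nx^2+rx+\mu)+\rho mx+\overline t\nu m^2\pmod c.
\]
So the term equals $\kro{\Delta}{d}\frac{a}{dc^2}K_c(m)=\kro{\Delta}{d}\frac1cK_c(m)$.
\end{proof}

\subsection{The Fourier expansion of the canonical form}

\begin{proof}[Proof of Proposition~\ref{expansion}]
Replacing $t$ by $-t$ shows that $\overline{K_c(m)}=K_c(-m)$. By Lemma~\ref{ford}, the complex conjugate of $c_f^+(|\Delta|m^2,\rho m)$ is therefore $\varepsilon^{-2}c_f^+(|\Delta|m^2,-\rho m)$. In view of \eqref{symmetry} these coefficients are real, and so are the $b_f(n)$.

By \eqref{petersson} we have
\[
\eta(f)=\sum_{D,r}c_f^+(D,r)|D\Delta|^{\frac{k-1}2}\sum_{Q\in\mathcal Q(D,r)}\chi_\Delta(Q)\varphi_{\alpha_Q}.
\]
Replacing $s$ by $s-a$ in $Q=[Na,b_s,E_s/a]$ translates $\alpha_Q$ by $1$. So by \eqref{lipschitz} the $n$-th coefficient of $\eta(f)$ is
\[
\frac{2\pi^{2k+\frac12}(-i)^kn^{2k-1}}{(k-1)!\,N^k}\sum_{D,r}c_f^+(D,r)|D\Delta|^{k-\frac12}\sum_{a\geq1}\frac{S_a(n)}{a^k}B\left(\frac{\pi n\sqrt{|D\Delta|}}{2Na}\right).
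\]
By Lemma~\ref{salie}, the sum over $a$ equals
\[
\sum_{dm=n}\kro{\Delta}{d}d^{-k}\sum_{c\geq1}\frac{K_c(m)}{c^{k+1}}B\left(\frac{\pi m\sqrt{|D\Delta|}}{2Nc}\right).
\]
The inner sum is the one in Lemma~\ref{ford}. Moreover, \eqref{symmetry} gives
\[
\varepsilon^{-1}c_f^+(|\Delta|m^2,\sigma\rho m)=\varepsilon^{-\sigma}c_f^+(|\Delta|m^2,\rho m).
\]
Hence the $n$-th coefficient of $\eta(f)$ is
\[
\frac{(-2\pi i)^k|\Delta|^{k-\frac12}}{(k-1)!\,\varepsilon^{\sigma}}\,b_f(n)=C_{k,\Delta}\,i\pi^k\sqrt\Delta\,b_f(n).\qedhere
\]
\end{proof}

\section{Algebraicity and periods for Heegner divisors}\label{sec main}

Let $G=\sum_{n\geq1}\lambda_ne(nz)\in S_{2k}(\Gamma)$ be a normalized newform, with totally real coefficient field $F_G$, and define $G_\Delta$ by \eqref{constants}. Throughout this section we assume that
\begin{equation}\label{hypothesis}
f\in H_\kappa(F_G),\qquad(\xi f)|T_p=\lambda_p\,\xi f\quad\text{for all primes $p\nmid2N$}.
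\end{equation}
This covers the forms considered in \cite[Section~5]{ABS}, for which $\xi f=\|g\|^{-2}g$ with a Shimura correspondent $g$ of $G$. For $N=1$ and $(-1)^k\Delta<0$, the map $f\mapsto f_0(4\tau)+f_1(4\tau)$ identifies $H_\kappa$ with the plus space, and we recover the setting of the introduction.

\begin{proposition}\label{rational}
The series $\Lambda(f)-c_f^+(|\Delta|,\rho)\,G$ has coefficients in $F_G$.
\end{proposition}

The first step of the proof is taken from \cite{BO,ABS}. The last step uses the familiar fact that a meromorphic Hecke eigenform has no poles; see \cite{KS} for a multiplicative analogue.

\begin{proof}
Let $p\nmid2N$. Put $\beta(m):=m^{2k-1}c_f^+(|\Delta|m^2,\rho m)$, so that $b_f(n)=\sum_{dm=n}\kro{\Delta}{d}d^{k-1}\beta(m)$. We let both functions vanish on non-integers. By (F1), passing from $f$ to $f|T_p^*$ replaces $\beta(m)$ by
\[
\beta(pm)+p^{k-1}\kro{\Delta m^2}{p}\beta(m)+p^{2k-1}\beta(m/p).
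\]
In the divisor sum, the first two summands produce the terms of $b_f(pn)$ with $p\mid m$ and with $p\nmid m$, respectively. The third produces $p^{2k-1}b_f(n/p)$. Thus $\Lambda(f|T_p^*)=\Lambda(f)|T_p$, with the usual operator $T_p$ in weight $2k$. By (F1) and \eqref{hypothesis}, the form $f|T_p^*-\lambda_pf\in H_\kappa(F_G)$ is weakly holomorphic. So (F2) shows that
\begin{equation}\label{almost}
\Lambda(f)|T_p-\lambda_p\Lambda(f)\quad\text{has coefficients in $F_G$.}
\end{equation}

Let $\iota\in\mathrm{Aut}(\C/F_G)$ act on coefficients, and put $h:=\Lambda(f)^\iota-\Lambda(f)$. By Proposition~\ref{expansion}, $\Lambda(f)$ is a meromorphic modular form which vanishes at all cusps. Choose a holomorphic modular form $\Psi$ for $\SL_2(\Z)$ with constant term $1$ such that $\Psi\Lambda(f)$ is a cusp form. A product of factors $E_4^3-j(\alpha)(E_4^3-E_6^2)/1728$ will do, where $E_4,E_6$ are the Eisenstein series and $j$ is the modular invariant. Then $\Psi^\iota$ is again of level one with constant term $1$, and $\Lambda(f)^\iota=(\Psi\Lambda(f))^\iota/\Psi^\iota$. By (F3), $h$ is a meromorphic modular form of weight $2k$ for $\Gamma$ which vanishes at all cusps.

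By \eqref{almost} we have $h|T_p=\lambda_ph$ for all $p\nmid2N$, that is,
\[
\sum_{l=0}^{p-1}h\left(z+\frac lp\right)=p\lambda_p\,h(pz)-p^{2k}h(p^2z).
\]
Suppose that $h$ has a pole $z_0\in\H$. For large $p$ the right-hand side is holomorphic at $z_0$. Modulo $\Z$, the line $\Im z=\Im z_0$ contains only finitely many poles of $h$. So for large $p$ the term $l=0$ is the only one on the left with a pole at $z_0$, a contradiction.

Hence $h$ is a cusp form, and (F4) gives $h=(b_f(1)^\iota-b_f(1))G$. This says that $\Lambda(f)-b_f(1)G$ is fixed by $\iota$. The claim follows, since $b_f(1)=c_f^+(|\Delta|,\rho)$ and the fixed field of $\mathrm{Aut}(\C/F_G)$ is $F_G$.
\end{proof}

\begin{theorem}\label{main A}
For $f$ as in \eqref{hypothesis}, the following statements are equivalent.
\begin{enumerate}
\item $c_f^+(|\Delta|,\rho)\in F_G$.
\item $c_f^+(n^2|\Delta|,n\rho)\in F_G$ for every $n\in\N$.
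\item Every Fourier coefficient of $\eta(f)$ belongs to $i\pi^k\sqrt\Delta\,F_G$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{expansion}, statement (3) means that all $b_f(n)$ lie in $F_G$. This is equivalent to (1) by Proposition~\ref{rational}. It is equivalent to (2) because the system \eqref{bf} is triangular, with rational entries and nonzero diagonal.
\end{proof}

\begin{theorem}\label{main B}
For $f$ as in \eqref{hypothesis}, exactly one $\zeta(f)\in\mathcal D_{2k,\R}(\Gamma)$ satisfies the following conditions.
\begin{enumerate}
\item $\res(\zeta(f))=Z(f)$.
\item If $C\in\mathcal C_\R(\Gamma)$ and $(G_\Delta,C)=0$, then $(\zeta(f),C)=0$.
\item The coefficient of $e(z)$ in $\zeta(f)$ is $0$.
\end{enumerate}
The Fourier coefficients of $\zeta(f)$ belong to $i\pi^k\sqrt\Delta\,F_G$. If $C\in\mathcal C_\R(\Gamma)$ and $(G_\Delta,C)\neq0$, then
\[
c_f^+(|\Delta|,\rho)=-\frac1{C_{k,\Delta}\pi^k}\cdot\frac{(\zeta(f),C)}{(G_\Delta,C)}.
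\]
\end{theorem}

\begin{proof}
Condition (1) says that $\zeta(f)=\eta(f)+h$ with a cusp form $h$. Condition (2) then says that the functional $(h,\cdot)$ equals $t\,(G_\Delta,\cdot)$ for some $t\in\R$. By (F5) this means $h=tG_\Delta$. By Proposition~\ref{expansion}, condition (3) now holds precisely for
\[
t=-C_{k,\Delta}\pi^k\,c_f^+(|\Delta|,\rho),
\]
and this number is real. This proves existence and uniqueness, and the period formula follows from $(\zeta(f),C)=t\,(G_\Delta,C)$. Finally,
\[
\zeta(f)=C_{k,\Delta}\,i\pi^k\sqrt\Delta\,\big(\Lambda(f)-c_f^+(|\Delta|,\rho)G\big),
\]
so the claim about the coefficients is Proposition~\ref{rational}.
\end{proof}

\begin{remark}\label{comparison}
Theorems~\ref{main A} and~\ref{main B} are \cite[Theorems~5.1 and~5.2]{ABS}. In three places the wording of the second one needs care.
\begin{enumerate}
\item Let $\Delta>0$ and impose condition (2) with $G$ in place of $G_\Delta$, as printed in \cite{ABS}. The above proof gives $\zeta(f)=\eta(f)+tG$ with $t$ real, while the first coefficient of $\eta(f)$ is purely imaginary. So the printed version holds if and only if $c_f^+(|\Delta|,\rho)=0$. The form that is actually constructed in \cite{ABS} is our $\zeta(f)$.
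\item We impose condition (2) on all of $\mathcal C_\R(\Gamma)$, as in \cite[Theorem~1.4]{ABS}. In \cite[Theorem~5.2]{ABS} it is phrased for closed geodesics. Our form satisfies that condition too, but for uniqueness we read it as including real linear combinations.
\item Our constant $C_{k,\Delta}$ is that of \cite[Proposition~4.3]{ABS}. The factor $\sgn(\Delta)^k$ is omitted in \cite[Theorem~1.4]{ABS}, and $\pi i^k$ in \cite[Theorem~5.2]{ABS} should be read as $i\pi^k$.
\end{enumerate}
\end{remark}

\end{document}
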